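\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\RC}{\mathcal{R}_C}
\newcommand{\VarC}{\mathcal{V}ar_{\CC}}
\newcommand{\x}{\times}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\rk}{rk}
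\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\title[The diagonal and Hodge Conjecture for moduli of pairs]{The diagonal and
the Hodge Conjecture for moduli spaces of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\frM_\tau(n,d)$ be the moduli space of $\tau$-stable pairs of rank $n$ and
degree $d$ on a complex curve $C$, where $\tau$ is non-critical. Mu\~noz,
Oliveira and S\'anchez proved the Hodge Conjecture for this space when $C$ is
very general and $n\leq 4$. We give a short proof, valid for all $n$, in which
neither $\tau$ nor $n$ is varied. Stability implies that the diagonal of
$\frM_\tau(n,d)$ is the zero set of a section of a vector bundle, and then the
Riemann--Roch formula factors its class through powers of $C$.
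\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $C$ is a smooth complex projective curve of genus $g\geq 2$, and
$n\geq 1$ and $d$ are integers. By a pair $(E,\phi)$ we mean a vector bundle
$E$ on $C$ with a section $\phi\in H^0(E)$. For each real number $\tau$ there
is a projective moduli space $\frM_\tau(n,d)$ of $\tau$-polystable pairs of
rank $n$ and degree $d$. The relevant values of $\tau$ form the interval
$I=(\frac dn,\frac d{n-1})$, whose right end is $\infty$ if $n=1$. Away from
finitely many critical values in $I$, the moduli space is smooth of dimension
 $$
 m=d+n(n-1)(g-1).
 $$
Our purpose is to give a simple proof of the following theorem. For $n\leq 4$
it is the main result of Mu\~noz, Oliveira and S\'anchez
\cite[Theorem 1.1]{MOS}.

\begin{theorem}\label{thm:main}
Let $n\geq 1$ and let $\tau\in I$ be non-critical. If $C$ is very general, then
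the Hodge Conjecture holds for $\frM_\tau(n,d)$, in both its usual and its
generalized form.
\end{theorem}

Here very general means outside countably many proper closed subsets of the
moduli space of curves. In fact we show, for an arbitrary curve, that either
form of the conjecture holds for $\frM_\tau(n,d)$ as soon as it holds for the
powers $C^k$ with $k\leq m$. This comes from the next statement.

\begin{theorem}\label{thm:diagonal}
Let $C$ be any curve, let $\tau\in I$ be non-critical, and let $M$ be a
connected component of $\frM_\tau(n,d)$. With rational coefficients, the class
of the diagonal in the Chow ring of $M\x M$ is a finite sum
 $$
 \Delta_M=\sum_i\beta_i\circ\alpha_i\,,
 $$
where $\alpha_i$ is a correspondence from $M$ to $C^{k_i}$, $\beta_i$ is a
correspondence from $C^{k_i}$ to $M$, and $k_i\leq m$.
\end{theorem}

The idea is as follows. Two stable pairs $(E,\phi)$ and $(F,\psi)$ in $M$ are
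isomorphic as soon as some homomorphism $E\to F$ sends $\phi$ to $\psi$. The
obstruction to finding such a homomorphism lies in a vector space whose
dimension is always $m$. So a multiple of $\Delta_M$ is the top Chern class of
a vector bundle on $M\x M$, and this class is computed by Riemann--Roch along
$C$.

\medskip

The proof in \cite{MOS} follows the moduli space across the critical values. It
stratifies the flip loci, shows case by case that the classes of the strata lie
in a ring $\RC$ of virtual motives generated by $C$, and then passes from
virtual motives to the Hodge Conjecture. Mozgovoy and Reineke \cite{MR}
computed the class of $\frM_\tau(n,d)$ for every $n$, by wall-crossing in a
Hall algebra of triples and using the known class of the stack of bundles.
Together with \cite[Section 2]{MOS}, their formula already gives Theorem
\ref{thm:main} in all ranks. Thus our contribution is the proof, which uses no
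flips, triples, stacks or Grothendieck rings, and no induction on the rank.

Writing the diagonal of a moduli space as a Chern class is a method of
Ellingsrud and Str\o mme \cite{ES}. Beauville \cite{Be} adapted it to stable
bundles on a curve, where the diagonal is a degeneracy locus and the Porteous
formula is needed. Arapura \cite{A} applied it to the Hodge Conjecture, and the
factorization of Chern classes in Lemma \ref{lem:product} is that of B\"ulles
\cite{Bu} (see also \cite[Section 4.1]{FHP}). The closest precedent that we
know for our vector bundle is in the work of Kononov, Lim, Moreira and Pi
\cite{KLMP}, who cut out the diagonal in the same way for spaces of
one-dimensional sheaves with sections on $\PP^2$. For $n=1$ the moduli space is
$\Sym^dC$, whose diagonal is a zero locus by Biswas and Singh \cite{BS}. The
common model is the Grassmannian, in keeping with Rota's description of stable
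pairs as quotients in a tilted category \cite{R}.

\medskip

The intermediate result \cite[Theorem 1.2]{MOS} is therefore not needed for
Theorem \ref{thm:main}. For completeness, we also give a short proof of it in
the last section, on which the other sections do not depend. For general $n$
the statement is due to \cite{MR}.

\begin{theorem}\label{thm:motivated}
For any curve $C$, any $n\geq 1$ and any non-critical $\tau\in I$, the class of
$\frM_\tau(n,d)$ belongs to $\RC$.
\end{theorem}

\section{Correspondences and the Hodge Conjecture}\label{sec:HC}

In this section varieties are smooth, projective and connected. Chow groups and
cohomology groups have rational coefficients.

\subsection{Correspondences}

A correspondence from $X$ to $Y$ is an element of $CH^*(X\x Y)$. It has degree
$r$ if it lies in $CH^{\dim X+r}(X\x Y)$. The composition of
$\alpha\in CH^*(X\x Y)$ and $\beta\in CH^*(Y\x Z)$ is
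 $$
 \beta\circ\alpha=p_{XZ*}(p_{XY}^*\alpha\cdot p_{YZ}^*\beta),
 $$
and degrees add under composition. For $k\geq 0$, let
 $$
 J_k(X)\subset CH^*(X\x X)
 $$
be the span of the compositions $\beta\circ\alpha$ with
$\alpha\in CH^*(X\x C^k)$ and $\beta\in CH^*(C^k\x X)$. Splitting $\alpha$ and
$\beta$ into homogeneous parts shows that $J_k(X)$ is a graded subspace. Note
that $1\in J_0(X)$.

\begin{lemma}\label{lem:product}
For the intersection product, $J_k(X)\cdot J_l(X)\subset J_{k+l}(X)$.
\end{lemma}

\begin{proof}
Take $\beta\circ\alpha\in J_k(X)$ and $\beta'\circ\alpha'\in J_l(X)$. The fiber
product of $X\x C^k\x X$ and $X\x C^l\x X$ over $X\x X$ is $X\x C^{k+l}\x X$.
By flat base change and the projection formula,
$(\beta\circ\alpha)\cdot(\beta'\circ\alpha')$ is the push-forward from this
space of $\alpha\beta\alpha'\beta'$, where pull-backs are omitted from the
notation. This push-forward is $(\beta\beta')\circ(\alpha\alpha')$, with
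$\alpha\alpha'\in CH^*(X\x C^{k+l})$ and $\beta\beta'\in CH^*(C^{k+l}\x X)$.
\end{proof}

\subsection{Hodge Conjecture}

Write $\cF^pH^j(X)$ for the largest rational Hodge substructure of $H^j(X)$
all of whose types $(a,b)$ have $a\geq p$. Write $\cN^pH^j(X)$ for the space of
classes that vanish outside some Zariski closed subset of codimension at least
$p$. Both are the whole of $H^j(X)$ when $p\leq 0$, and always
$\cN^p\subset\cF^p$. The generalized Hodge Conjecture for $X$ says that
 $$
 \cF^pH^j(X)=\cN^pH^j(X)
 $$
for all $p$ and $j$. The usual Hodge Conjecture is the case $j=2p$.

A correspondence $\gamma$ of degree $r$ from $X$ to $Y$ satisfies
 \begin{equation}\label{eqn:filtrations}
 \begin{aligned}
 \gamma_*\,\cF^pH^j(X)&\subset\cF^{p+r}H^{j+2r}(Y),\\
 \gamma_*\,\cN^pH^j(X)&\subset\cN^{p+r}H^{j+2r}(Y).
 \end{aligned}
 \end{equation}
The first inclusion holds because $\gamma_*$ is a morphism of Hodge structures
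of type $(r,r)$. The second is proved in \cite{AK}; for $j=2p$ it only says
that $\gamma_*$ takes algebraic classes to algebraic classes.

The next result is known (see \cite{Ha,BP,A}). We recall how it follows from
invariant theory.

\begin{proposition}\label{prop:generic}
If $C$ is very general, then every power $C^k$ satisfies the generalized Hodge
Conjecture.
\end{proposition}

\begin{proof}
Let $V=H^1(C)$. The group $\Sp(V)$ acts on $H^j(C^k)$ through the K\"unneth
formula. The Hodge decomposition of $H^j(C^k)$ is the weight decomposition for
the one-parameter subgroup of $\Sp(V_\CC)$ acting as $t$ on $H^{1,0}(C)$ and as
$t^{-1}$ on $H^{0,1}(C)$. The family of all curves of genus $g$ has monodromy
group $\Sp_{2g}(\ZZ)$, and at a very general point the Mumford--Tate group
contains a finite index subgroup of the monodromy group
\cite[Proposition 7.5]{De}. Hence it contains $\Sp(V)$, and every Hodge
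substructure of $H^j(C^k)$ is an $\Sp(V)$-submodule.

Let $\theta\in V\ox V$ be the class of the divisor
$\Delta_C-pt\x C-C\x pt$. It spans the invariants in $V\ox V$. Let
$V^{\langle l\rangle}\subset V^{\ox l}$ be the common kernel of the
contractions with the intersection form. We use two results of Weyl
\cite[\S 17.3]{FH}:
\begin{itemize}
\item $V^{\ox l}$ is the sum of $V^{\langle l\rangle}$ and of the subspaces
obtained from $V^{\ox(l-2)}$ by inserting $\theta$ in two of the $l$ positions.
\item The highest weight of each irreducible constituent of
$V^{\langle l\rangle}_\CC$ is a partition of $l$. So the constituent contains a
non-zero vector of $U^{\ox l}$, for any Lagrangian $U\subset V_\CC$.
\end{itemize}
Iterating the first one, we get $H^j(C^k)=\sum_rW_r$, where $W_r$ is a sum of
submodules $z\cdot q^*V^{\langle j-2r\rangle}$. Here $q:C^k\to C^{j-2r}$ is a
projection, and $z$ is a product of $r$ divisor classes, each a pull-back of
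$\theta$ or of a point of $C$. In particular $W_r\subset\cN^r$.

By the second one, with $U=H^{0,1}(C)$, each irreducible constituent of
$W_r\ox\CC$ has a non-zero part of type $(r,j-r)$. If $r<p$, it is therefore
not isomorphic to a constituent of $\cF^p\ox\CC$. By Schur's lemma,
$\cF^p\subset\sum_{r\geq p}W_r\subset\cN^p$.
\end{proof}

\section{Moduli spaces of pairs and their diagonals}\label{sec:pairs}

\subsection{Stable pairs}

For a coherent sheaf $G$ on $C$, put
 $$
 \delta(G)=\deg G-\tau\rk G.
 $$
This is additive in exact sequences. A pair $(E,\phi)$, with $E\neq 0$, is
\emph{$\tau$-stable} if:
\begin{itemize}
\item[(S1)] $\delta(G)<0$ for every non-zero subsheaf $G$ of $E$;
\item[(S2)] $\delta(G)>0$ for every non-zero quotient sheaf $G$ of
$E/\phi(\cO)$.
\end{itemize}
The customary definition tests only subbundles and locally free quotients. It
is equivalent, since $\delta$ is positive on non-zero torsion sheaves. Taking
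$G=E$ shows that a stable pair has $\phi\neq 0$.

All that we need from the construction of the moduli space is the following.
For non-critical $\tau\in I$, the space $\frM_\tau(n,d)$ is smooth and
projective of pure dimension $m$, and its points are the isomorphism classes of
$\tau$-stable pairs \cite{BGP,BGPG}. It is a fine moduli space, so there is a
universal pair $(\cE,\Phi)$ on $\frM_\tau(n,d)\x C$ \cite{HL,L}.

\begin{lemma}\label{lem:maps}
Let $(E,\phi)$ and $(F,\psi)$ be $\tau$-stable pairs of the same rank and
degree, and let $f:E\to F$ be a homomorphism.
\begin{enumerate}
\item If $f(\phi)=0$, then $f=0$.
\item If $f(\phi)=\psi$, then $f$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, the image of $f$ is a subsheaf of $F$ and a quotient of
$E/\phi(\cO)$, so it is zero by (S1) and (S2). In the second case, $\coker f$
is a quotient of $F/\psi(\cO)$. As $\delta(E)=\delta(F)$, we obtain
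 $$
 0\geq\delta(\ker f)=\delta(\coker f)\geq 0.
 $$
The inequalities in (S1) and (S2) are strict, so $\ker f=\coker f=0$.
\end{proof}

\subsection{The diagonal}

Fix a non-critical $\tau\in I$ and a connected component $M$ of
$\frM_\tau(n,d)$. Let $\pi:M\x C\x M\to M\x M$ be the projection, and let
$(\cE_1,\Phi_1)$ and $(\cE_2,\Phi_2)$ be the two pull-backs of the universal
pair to $M\x C\x M$. Consider the complex of vector bundles
 $$
 \cK=\big[\,\cE_1^*\ox\cE_2\longrightarrow\cE_2\,\big],
 \qquad f\mapsto f(\Phi_1),
 $$
placed in degrees $0$ and $1$, and set $\cV=R^1\pi_*\cK$.

\begin{proposition}\label{prop:zero}
The sheaf $\cV$ is a vector bundle of rank $m$, and $R^i\pi_*\cK=0$ for
$i\neq 1$. Moreover, $\cV$ has a section whose zero set is the diagonal of
$M\x M$.
\end{proposition}

\begin{proof}
Let $K$ be the restriction of $\cK$ to the fiber of $\pi$ over a point
$((E,\phi),(F,\psi))$. Its hypercohomology sits in the exact sequence
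 \begin{multline}\label{eqn:long}
 0\to\HH^0(K)\to\Hom(E,F)\xrightarrow{\ u\ }H^0(F)\to\HH^1(K)\\
 \to H^1(E^*\ox F)\xrightarrow{\ v\ }H^1(F)\to\HH^2(K)\to 0,
 \end{multline}
where $u(f)=f(\phi)$. The map $u$ is injective by Lemma \ref{lem:maps}\,(1).
Since $\phi\neq 0$, the map of sheaves $E^*\ox F\to F$ has torsion cokernel,
and on a curve this makes $v$ surjective. So only $\HH^1(K)$ survives, and
 $$
 \dim\HH^1(K)=\chi(F)-\chi(E^*\ox F)=d+n(1-g)-n^2(1-g)=m.
 $$
By cohomology and base change, $R^i\pi_*\cK=0$ for $i\neq 1$, and $\cV$ is
locally free with fibers $\HH^1(K)$.

The inclusion of complexes $\cE_2[-1]\subset\cK$ gives a map
$\pi_*\cE_2\to\cV$. Let $s\in H^0(\cV)$ be the image of $\Phi_2$. Its value at
our point is the image of $\psi$ in $\HH^1(K)$. By \eqref{eqn:long}, this is
zero if and only if $\psi=f(\phi)$ for some $f:E\to F$. By Lemma
\ref{lem:maps}\,(2), that happens exactly when the two pairs are isomorphic.
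\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:diagonal}]
The section in Proposition \ref{prop:zero} vanishes in codimension $m=\rk\cV$.
Hence $c_m(\cV)$ is the class of a positive cycle supported on its zero set
\cite[Proposition 14.1]{F}. That is,
 $$
 c_m(\cV)=e\,\Delta_M\qquad\text{for some integer } e>0.
 $$
As $R\pi_*\cK=\cV[-1]$, the Grothendieck--Riemann--Roch theorem
\cite[Theorem 15.2]{F} gives
 $$
 \ch(\cV)=\pi_*\Big(\big(1-\ch(\cE_1^*)\big)\cdot\ch(\cE_2)\td(C)\Big).
 $$
The right hand side is the composition of $1-\ch(\cE^*)\in CH^*(M\x C)$ and
$\ch(\cE)\td(C)\in CH^*(C\x M)$. Therefore every $\ch_i(\cV)$ lies in $J_1(M)$.
By Newton's identities, $c_m(\cV)$ is a rational polynomial of degree at most
$m$ in the $\ch_i(\cV)$. Lemma \ref{lem:product} now yields
$\Delta_M\in J_0(M)+\cdots+J_m(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
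It is enough to treat a connected component $M$. Write
$\Delta_M=\sum\beta_i\circ\alpha_i$ as in Theorem \ref{thm:diagonal}. Taking
homogeneous parts, we may suppose that $\alpha_i$ has degree $r_i$ and
$\beta_i$ has degree $-r_i$. Let $x\in\cF^pH^j(M)$. By \eqref{eqn:filtrations}
and Proposition \ref{prop:generic},
 \begin{equation}\label{eqn:transfer}
 \alpha_{i*}x\in\cF^{p+r_i}H^{j+2r_i}(C^{k_i})=\cN^{p+r_i}H^{j+2r_i}(C^{k_i}).
 \end{equation}
Using \eqref{eqn:filtrations} once more,
$x=\sum\beta_{i*}\alpha_{i*}x\in\cN^pH^j(M)$.
\end{proof}

The hypothesis on $C$ was used only for the equality in \eqref{eqn:transfer}.
When $j=2p$, this equality is the usual Hodge Conjecture for $C^{k_i}$. This
proves the assertion about arbitrary curves made after Theorem \ref{thm:main}.

\section{The class in the Grothendieck ring}\label{sec:class}

We now prove Theorem \ref{thm:motivated}. We use the canonical filtrations of
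\cite[Section 4]{MR}, but at a fixed value of $\tau$, in the manner of
Bridgeland's identities for a torsion pair \cite[Section 4]{Br1}.

\subsection{Classes of stacks}

Let $\hat K(\VarC)$ be the Grothendieck ring of varieties, with the class $\LL$
of the affine line inverted, completed with respect to dimension. Take the
smallest complete subring that contains $[C]$ and $\LL^{\pm1}$ and is closed
under symmetric powers. By definition, $\RC$ is its image in the completed
Grothendieck ring of Chow motives. So it suffices to show that
$[\frM_\tau(n,d)]$ lies in the subring
 $$
 R=\ZZ\big[\,\LL^{\pm1},\ (\LL^k-1)^{-1},\ [\Sym^kC]\ ;\ k\geq 1\,\big]
 \subset\hat K(\VarC).
 $$

The \emph{type} of a sheaf is the pair formed by its rank and its degree. We
write $o=(1,0)$ for the type of $\cO$, and
 $$
 \chi((r,e),(r',e'))=re'-r'e+rr'(1-g).
 $$
A stack of finite type with affine stabilizers has a class in $\hat K(\VarC)$,
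compatible with stratifications and products \cite[Section 1.1]{GHS}. We use
two standard rules.
\begin{itemize}
\item[(K1)] A morphism that is an equivalence on groupoids of $\CC$-points
gives an equality of classes \cite[Section 3]{Br2}.
\item[(K2)] If $\cX$ carries flat families of sheaves $G'$ and $G''$ of types
$a'$ and $a''$, then the stack over $\cX$ of extensions
$0\to G'\to G\to G''\to 0$ has class $\LL^{-\chi(a'',a')}[\cX]$
\cite[Section 3.1]{GHS}.
\end{itemize}

The moduli space does not change when a non-critical $\tau$ is moved slightly,
and (S1) applied to $\phi(\cO)$ forces $\tau>0$. So from now on $\tau$ is
positive and irrational. Let $\cA$, respectively $\cB$, consist of the coherent
sheaves whose Harder--Narasimhan slopes are all above, respectively below,
$\tau$. Torsion sheaves count as semistable of slope $+\infty$. Both classes
are closed under extensions, $\cA$ under quotients and $\cB$ under subsheaves.
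Every sheaf $G$ has a unique subsheaf $G_+\in\cA$ with $G/G_+\in\cB$. Conditions
(S1) and (S2) say that $E\in\cB$ and $E/\phi(\cO)\in\cA$.

Let $\cA_a$, $\cB_a$ and $\cS_a$ be the stacks of sheaves of type $a$ which are
in $\cA$, in $\cB$, and semistable, respectively. A Harder--Narasimhan factor
of a sheaf in $\cA_a$ or $\cB_a$ has rank at most $\rk a$ and
$0<|\delta|\leq|\delta(a)|$, so only finitely many Harder--Narasimhan types
occur. By (K1) and (K2), each of $[\cA_a]$ and $[\cB_a]$ is a finite sum of
terms
 \begin{equation}\label{eqn:HN}
 \LL^{N}\,[\cS_{a_1}]\cdots[\cS_{a_l}],\qquad a_1+\cdots+a_l=a,\quad N\in\ZZ.
 \end{equation}

\subsection{Two identities}

Stable pairs have no non-trivial automorphisms, by Lemma \ref{lem:maps}\,(1).
If $\frM_\tau(b)$ is not empty, then $\delta(b)<0\leq\delta(b-o)$, and so
$0\leq\deg b<\tau\rk b$. Hence the sums below, which run over $b+c=a$ with
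$1\leq\rk b\leq n$, are finite.

\begin{proposition}\label{prop:identities}
Let $a=(n,d)$, with $n\geq 1$. If $\tau>d/n$, then
 \begin{equation}\label{eqn:A}
 \LL^{-\chi(a-o,\,o)}\,[\cA_{a-o}]
 =\sum_{b+c=a}\LL^{-\chi(b-o,\,c)}\,[\frM_\tau(b)]\,[\cA_c].
 \end{equation}
If moreover $d/n>2g-2$ and $\tau$ is close enough to $d/n$, then
 \begin{equation}\label{eqn:B}
 \big(\LL^{\chi(o,\,a)}-1\big)\,[\cS_a]
 =\sum_{b+c=a}\LL^{-\chi(c,\,b)}\,[\frM_\tau(b)]\,[\cB_c].
 \end{equation}
\end{proposition}

\begin{proof}
The left hand side of \eqref{eqn:A} is the class of the stack of extensions
 $$
 0\to\cO\xrightarrow{\ \phi\ }E\to Q\to 0,\qquad Q\in\cA_{a-o}.
 $$
Given one, put $T=E_+$ and $E'=E/T\in\cB$. The bundle $E'$ is non-zero because
$\delta(E)<0$. Its induced section $\phi'$ is non-zero, since otherwise $E'$
would be a quotient of $Q\in\cA$. Thus $T\cap\phi(\cO)=0$, and we have an exact
sequence
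 $$
 0\to T\to Q\to Q'\to 0,\qquad Q'=E'/\phi'(\cO).
 $$
In particular $Q'\in\cA$, so $(E',\phi')$ is stable. Conversely, take a stable
pair $(E',\phi')$ of type $b$, a sheaf $T\in\cA_c$, and an extension $Q$ of
$Q'$ by $T$. Then $Q\in\cA$, and $E=Q\x_{Q'}E'$ is an extension of $Q$ by $\cO$
with $E_+=T$ and $E/T=E'$. This construction works in families and is inverse
to the previous one on $\CC$-points. So (K1) and (K2) give \eqref{eqn:A}.

For \eqref{eqn:B}, take $\tau$ such that $(d/n,\tau]$ contains no fraction with
denominator at most $n$. Then $\cS_a=\cB_a$. A bundle $E\in\cS_a$ has
$H^1(E)=0$, so the left hand side is the class of the stack of pairs $(E,\phi)$
with $E\in\cB_a$ and $\phi\neq 0$. Given such a pair, let $E'\subset E$ be the
preimage of $(E/\phi(\cO))_+$. Then $(E',\phi)$ is stable and $E/E'\in\cB$.
Conversely, if $(E',\phi)$ is a stable pair of type $b$ and $E$ is an extension
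of a sheaf in $\cB_c$ by $E'$, then $E\in\cB_a$ and
$E'/\phi(\cO)=(E/\phi(\cO))_+$. Again (K1) and (K2) give the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:motivated}]
We show by induction on the rank that all the classes $[\cS_a]$ and
$[\frM_\tau(a)]$ lie in $R$.

In rank zero only $\cS_a$ occurs. Apply \eqref{eqn:A} to the type $(1,d)$, with
$1\leq d<\tau$. Since $\frM_\tau(1,k)=\Sym^kC$ for $0\leq k\leq d$, it reads
 $$
 (\LL^d-1)\,[\cS_{(0,d)}]=\sum_{k=1}^d[\Sym^kC]\,[\cS_{(0,d-k)}].
 $$
As $[\cS_{(0,0)}]=1$, we get $[\cS_{(0,d)}]\in R$ for all $d$.

Now let $a=(n,d)$, $n\geq 1$, and assume the claim in lower rank. By
\eqref{eqn:HN}, we have $[\cA_c],[\cB_c]\in R$ whenever $\rk c<n$. The space
$\frM_\tau(a)$ is empty unless $0\leq d<n\tau$, and in that range \eqref{eqn:A}
applies. Its term with $c=0$ is $[\frM_\tau(a)]$. In every other non-zero term,
$b$ has rank less than $n$, or has rank $n$ and degree less than $d$. Induction
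on $d$ gives $[\frM_\tau(a)]\in R$, for all $d$ and $\tau$.

Finally, tensoring with a line bundle does not change $[\cS_a]$, so we may
suppose that $d/n>2g-2$. Then $\chi(o,a)>0$, and \eqref{eqn:B} shows that
$[\cS_a]\in R$.
\end{proof}

\end{document}
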